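\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

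\title{Dimer Cluster Varieties as Moduli of Spectral Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A consistent bipartite graph $\Gamma$ in $T^2$ whose spectral curves have positive genus determines two spaces. One is the cluster Poisson variety obtained from its torus of edge weights by all sequences of mutations. The other is the moduli space of line bundles on its spectral curves. They are known to be birational. We prove that they are isomorphic in codimension one: the torus of edge weights omits exactly one theta divisor for each face of $\Gamma$, and the mutation at that face restores it. It follows that the coefficients of the Kasteleyn determinant and the zig-zag holonomies generate all regular functions on the cluster variety, so that the Goncharov-Kenyon integrable system is its affinization map. We also show that the quantized algebra of regular functions is commutative, and that only Casimirs survive deautonomization.
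\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kenyon, Okounkov and Sheffield \cite{KOS,KO} attached to an edge-weighted bipartite graph $\Gamma\subset T^2$ a curve in $(\bC^\times)^2$ and a sheaf on that curve, namely the support and cokernel of its Kasteleyn operator. Goncharov and Kenyon \cite{GK} showed that the torus $\Loc_1(\Gamma)$ of edge weights modulo gauge is a chart of a cluster Poisson variety, on which the coefficients of the curve define an integrable system. Treumann, Williams and Zaslow \cite{TWZ} then recognized the spectral transform as a mirror map. In their account $\Loc_1(\Gamma)$ parametrizes branes on one exact Lagrangian in $T^*T^2$, square moves of $\Gamma$ are surgeries of that Lagrangian, and the resulting charts give a moduli space of sheaves what they call a partial cluster structure.

This leaves open whether the moduli space \emph{is} the cluster variety. The spectral transform is birational \cite{Foc,GGK}, but birationality does not distinguish a cluster variety from a single torus. Nor can one rely on moves of graphs. Only a mutation at a square face is such a move, and a consistent graph need not have any square faces. In this paper we find the meaning of the other mutations and answer the question.

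Let $\Gamma$ be consistent, and suppose its Newton polygon $\Delta$ has $g\geq 1$ interior lattice points and $n$ boundary lattice points. Curves with Newton polygon $\Delta$, with their points at infinity labeled by the zig-zag paths of $\Gamma$, form a variety $B\cong(\bC^\times)^{n-1}\times\bA^g$. Off a subset of codimension at least two these curves are integral and smooth at infinity, and we write $\cJ\to B$ for the moduli space of degree $g-1$ line bundles on such curves. Each face $f$ of $\Gamma$ determines a translate $\Theta_f\subset\cJ$ of the theta divisor. On the other side, let $\cX$ be the union of all tori obtained from $\Loc_1(\Gamma)$ by sequences of cluster $\cX$-transformations. Our main result says that

\begin{center}
\fbox{\emph{a mutation adds a theta divisor, and no other divisor is missing.}}
\end{center}

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:intro1}
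The spectral transform identifies $\cX$ and $\cJ$ in codimension one. The prime divisors of $\cJ$ which are not divisors of $\Loc_1(\Gamma)$ are exactly the $\Theta_f$. These are pairwise distinct, and $\Theta_f$ is the divisor added by the mutation at $f$.
\end{theorem}

\subsection*{Regular functions and integrability}
The basic invariant of a cluster variety is its ring of regular functions, the functions which are Laurent polynomials in every chart. For $\cX$ it is generated by the dimer partition function and the Casimirs.

\begin{theorem}[cf.\ Corollary \ref{cor:functions}]\label{thm:intro2}
We have $\cO(\cX)=\cO(B)$. That is, $\cO(\cX)$ is the polynomial ring in the $g$ Goncharov-Kenyon Hamiltonians over the ring of Laurent polynomials in the zig-zag holonomies.
\end{theorem}

So the Hamiltonians are Laurent in every cluster, including those not described by any graph, and they generate everything else with this property. The integrable system is then the canonical map $\cX\to\operatorname{Spec}\cO(\cX)$, and can be recovered from the seed without mentioning perfect matchings. In particular, two graphs with mutation equivalent seeds have the same integrable system and the same general spectral curves (Corollary \ref{cor:torelli}).

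\subsection*{Deformations}
The variety $\cX$ has two standard deformations. The face coordinates of $\Loc_1(\Gamma)$ have product $1$, and dropping this relation leads to the usual cluster Poisson variety $\cX_Q$ of the dual quiver $Q$. This is the phase space of the $q$-Painlev\'e equations of \cite{BGM} and of their higher genus analogues. One can also quantize \cite{FG}.

\begin{theorem}[cf.\ Theorems \ref{thm:deaut} and \ref{thm:quantum}]\label{thm:intro3}
Every regular function on $\cX_Q$ is a Casimir. The algebra of regular functions on the quantization of $\cX$ is commutative.
\end{theorem}

The duality conjecture of \cite{FG}, in its original form, predicts a regular function on $\cX_Q$ with any prescribed leading monomial. It therefore fails for every consistent dimer quiver of positive genus.

\subsection*{Further context}
The description of a mutation as the addition of a divisor along which the logarithmic volume form is regular is due to Gross, Hacking and Keel \cite{GHK}. For quivers of rank two, which here means $g=1$, they describe $\cX_Q$ as a family of log Calabi-Yau surfaces, and they obtain counterexamples to the duality conjecture in this way \cite[\S 5]{GHK}. Our results should be regarded as essentially known in that case. Their point is to treat every genus.

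Our construction of edge weights from line bundles is a cohomological form of Fock's theta function formula \cite{Foc}, and uses his discrete Abel map; see also \cite{BCdT,GGK,Tau}. We arrange it so that it applies to singular curves and can be followed onto the theta divisors. The independence of the points at infinity (Lemma \ref{lem:units}) also underlies the work of George and Inchiostro on the cluster modular group \cite{GI1}. The same authors compare the two Poisson structures birationally for $\mathbb{P}^2$ in \cite{GI2}; we will not need such a comparison. Mirror symmetry suggests our argument but is not used in the proofs. Finally, our statements are made in codimension one. We do not determine which points of higher codimension in $\cJ$ lie in a cluster chart.

\subsection*{Organization}
In Section \ref{sec:cluster} we give a criterion for a divisor to be the one added by a mutation. In Section \ref{sec:curves} we review consistent graphs and construct $\cJ$ and its theta divisors. In Section \ref{sec:kasteleyn} we identify the complement of these divisors with $\Loc_1(\Gamma)$ in codimension one. We prove the main theorem in Section \ref{sec:main} and treat the two deformations in Section \ref{sec:deform}.

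\subsection*{Notation}
We work over $\bC$. We write $T^2=M_\bR/M$, $N=\Hom(M,\bZ)$ and $T_N=\operatorname{Spec}\bC[M]$, with characters $z^m$. We set $[a]_+=\max(a,0)$. Given several birational smooth varieties, we identify a prime divisor on any of them with its valuation on the common function field. Two such varieties are \newword{isomorphic in codimension one} if they have the same prime divisors. They then have the same regular functions.

\section{Cluster varieties in codimension one}\label{sec:cluster}

By a \newword{seed} $s$ we mean a lattice $\Lambda$ with an integral skew form $\langle\,,\rangle$ and a finite family of primitive vectors $e_i\in\Lambda$, not necessarily a basis. Its torus $U_s=\operatorname{Spec}\bC[\Lambda]$ has characters $X_\gamma$, and we write $X_i=X_{e_i}$. It carries the Poisson bracket $\{X_\gamma,X_{\gamma'}\}=\langle\gamma,\gamma'\rangle X_{\gamma+\gamma'}$, and a volume form $\Omega$, the wedge product of the $d\log X_\gamma$ over a basis of $\Lambda$.

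The mutation $s'=\mu_ks$ has the same lattice and form, and the vectors
\[
e'_k=-e_k,\qquad e_i'=e_i+[\langle e_k,e_i\rangle]_+\,e_k\quad(i\neq k).
\]
These are again primitive. The function fields of the two tori are identified by
\begin{equation}\label{eq:mutation}
X'_\gamma=X_\gamma(1+X_k)^{\langle\gamma,e_k\rangle}.
\end{equation}
These are the formulas of \cite{FG,GHK} for the form $-\langle\,,\rangle$. They preserve the bracket and $\Omega$. The \newword{cluster variety} of $s$ is obtained by gluing the tori of all seeds reached from $s$ by mutations. All we use about it is that its prime divisors are those of these tori.

The map \eqref{eq:mutation} is an isomorphism off the locus $1+X_k=0$, which is a prime divisor in each of the two tori. We write $D_k(s)$ for this divisor in $U_{\mu_ks}$, and call it the divisor \newword{added} by $\mu_k$. Along it $1+X_k$ has order $1$ and $X_\gamma$ has order $-\langle\gamma,e_k\rangle$.

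For $\varphi\in\bC[\Lambda]$, let $\varphi_{k,j}$ be the sum of the terms of $\varphi$ with $\langle\gamma,e_k\rangle=j$. It is immediate from \eqref{eq:mutation} that
\begin{equation}\label{eq:divisible}
\varphi\text{ is regular on }U_{\mu_ks}\iff(1+X_k)^j\text{ divides }\varphi_{k,j}\text{ for all }j>0.
\end{equation}

\begin{lemma}\label{lem:recognize}
Let $Y$ be a smooth variety birational to $U_s$, and let $D\subset Y$ be a prime divisor along which $1+X_k$ vanishes. Then $\ord_D\Omega\geq0$. If moreover $\ord_D\Omega=0$ and $\ord_DX_\gamma=-\langle\gamma,e_k\rangle$ for all $\gamma$, then $D=D_k(s)$.
\end{lemma}

\begin{proof}
We work at the generic point of $D$. Let $t$ be a local equation and let $r=\ord_D(1+X_k)\geq1$. Every $d\log X_\gamma$ lies in $\Omega^1_Y(\log D)$, and $d\log X_k=d(1+X_k)/X_k$ lies in $t^r\Omega^1_Y(\log D)$. Computing $\Omega$ in a basis containing $e_k$ gives $\ord_D\Omega\geq r-1$.

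Under the further hypotheses $r=1$, so every $X'_\gamma$ is a unit along $D$. The birational map $Y\dashrightarrow U_{\mu_ks}$ is therefore defined at the generic point of $D$. It is \'etale there because $\ord_D\Omega=0$, hence a local isomorphism. It carries $D$ into the prime divisor $1+X_k=0$.
\end{proof}

\section{From bipartite graphs to spectral curves}\label{sec:curves}

Let $\Gamma\subset T^2$ be a bipartite graph whose faces are disks, with lift $\widetilde\Gamma\subset M_\bR$. We write $F$ for its set of faces and $Z$ for its set of zig-zag paths. As in \cite{TWZ} we draw the zig-zags as immersed curves with one crossing on each edge. They cut the plane into \newword{regions}, one for each white vertex, black vertex and face of $\widetilde\Gamma$. We co-orient them so that it is positive to pass from a white region to a face, or from a face to a black region. The graph is \newword{consistent} if no zig-zag is contractible, and their lifts have no self-crossings and bound no parallel bigons.

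Signed intersection with $\alpha\in Z$ defines $\nu_\alpha\in N$, and $\sum_\alpha\nu_\alpha=0$. For a consistent graph the $\nu_\alpha$ are primitive. The \newword{Newton polygon} $\Delta\subset M_\bR$ is the lattice polygon having one primitive boundary segment with inward normal $\nu_\alpha$ for each $\alpha$. We write $m_\alpha\in M$ for this segment, oriented counterclockwise, and translate $\Delta$ so that $0$ is a vertex. \emph{From now on $\Gamma$ is consistent and $\Delta$ has $g\geq1$ interior lattice points.} We put $n=|Z|$.

Orient all edges from white to black. Fix a Kasteleyn orientation, that is, signs $\epsilon(e)$ whose product around each $2k$-gon is $(-1)^{k+1}$. A point of $U:=\Loc_1(\Gamma)$ is an $M$-equivariant family of lines $E_w,E_b$ at the vertices of $\widetilde\Gamma$ and isomorphisms $\wt(e):E_w\to E_b$ along its edges. Its \newword{Kasteleyn operator} is
\[
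K=\sum_e\epsilon(e)\wt(e):\ \bigoplus_{w\in\widetilde\Gamma}E_w\longrightarrow\bigoplus_{b\in\widetilde\Gamma}E_b.
\]
This is a map of free $\bC[M]$-modules, where $z^m$ acts as translation by $-m$. We will use the following standard facts; see \cite{Gul,IU} and \cite[\S 3]{GK}.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item The zig-zags are simple closed curves, and distinct zig-zags with the same $\nu_\alpha$ are disjoint.
\item We have $|F|=2\operatorname{Area}(\Delta)=2g+n-2$. Hence $\dim U=|F|+1=2g+n-1$.
\item The matrix $K$ is square. For every point of $U$ the Newton polygon of $\det K$ is a translate of $\pm\Delta$, and each vertex coefficient is the signed weight of a single perfect matching.
\end{enumerate}
\end{proposition}

The sign in (3) depends on conventions; Proposition \ref{prop:immersion} shows that for ours it is $+$.

The \newword{discrete Abel map} sends a region $r$ to the vector $d(r)\in\bZ^Z$ of signed crossing numbers of a path from a fixed face of $\widetilde\Gamma$ to $r$. The sum of its entries is $-1$, $0$ or $1$ according as $r$ is white, a face or black. For $m\in M$ we have
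\begin{equation}\label{eq:period}
d(r+m)=d(r)+\sum_\alpha\nu_\alpha(m)\alpha.
\end{equation}
If $\alpha$ and $\beta$ cross on an edge $wb$, then $\nu_\alpha\neq\nu_\beta$, and the two adjacent faces can be named so that
\begin{equation}\label{eq:crossing}
d(f)=d(w)+\alpha,\qquad d(f')=d(w)+\beta,\qquad d(b)=d(w)+\alpha+\beta.
\end{equation}
No edge of $\Gamma$ has the same face on both sides. Indeed, $f'=f+m$ would give $\sum_\alpha|\nu_\alpha(m)|=2$, so that $\Delta$ would have lattice width one and no interior lattice point.

\begin{definition}
The \newword{seed of $\Gamma$} has lattice $\Lambda=H_1(\Gamma;\bZ)$ and vectors $e_f=\partial f$ for $f\in F$, taken counterclockwise. Its form is the intersection form of the conjugate surface \cite{GK}. We write $\cX$ for its cluster variety.
\end{definition}

The $e_f$ are primitive by the preceding remark, and their only relation is $\sum_f e_f=0$. The torus of this seed is $U$, with $X_\gamma=\prod_e\wt(e)^{\gamma_e}$ for a cycle $\gamma=\sum\gamma_e\,e$. We orient the conjugate surface so that
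\begin{equation}\label{eq:pairing}
\langle\gamma,e_f\rangle=\sum_{e\subset\partial f}\gamma_e.
\end{equation}
(Both sides vanish when $\gamma$ is a zig-zag, and both give the signed adjacency matrix of the dual quiver when $\gamma$ is a face. Such cycles span $\Lambda$ rationally.)

We now turn to curves. Let $B$ be the variety of pairs $(P,\zeta)$, where $P$ is a Laurent polynomial with Newton polygon $\Delta$ and constant term $1$, and $\zeta\in(\bC^\times)^Z$ is such that the terms of $P$ on the side with inward normal $\nu$ sum to a monomial times $\prod_{\nu_\alpha=\nu}(1+\zeta_\alpha z^{m_\alpha})$. The $\zeta_\alpha$ determine the boundary coefficients of $P$ and satisfy only the relation $\prod\zeta_\alpha=1$. Together with the interior coefficients $H_m$ they identify $B$ with $(\bC^\times)^{n-1}\times\bA^g$.

Let $C$ be the closure of $C^\circ=\{P=0\}\subset T_N$ in the projective toric surface of $\Delta$. It avoids the torus fixed points, has arithmetic genus $g$, and is smooth for general $P$. Its points at infinity are the points $p_\alpha$ where $z^{m_\alpha}=-\zeta_\alpha^{-1}$ on the toric divisor of $\nu_\alpha$. Note that $p_\alpha=p_\beta$ is possible only if $\nu_\alpha=\nu_\beta$. Let $B^\circ\subset B$ be the open set where $C$ is integral and is smooth at every $p_\alpha$.

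\begin{lemma}\label{lem:codim}
The complement of $B^\circ$ has codimension at least two.
\end{lemma}

\begin{proof}
Since $B$ is finite over the space of polynomials $P$, we may count dimensions there. Near a toric divisor write $P=P_0(x)+yP_1(x)+\cdots$. A singularity at $(x_0,0)$ means $P_0(x_0)=P_0'(x_0)=P_1(x_0)=0$. These linear conditions are independent, since $\Delta$ has a lattice point at distance one from each side. As $x_0$ varies they sweep out codimension at least two.

If $C$ is not integral then $P=P_1P_2$, and $\Delta=\Delta_1+\Delta_2$ with neither summand a point. Write $A_i$ for the area of $\Delta_i$ and $n_i$ for its lattice perimeter, a segment being traversed twice. Then $n=n_1+n_2$, and $\Delta_i$ has $A_i+n_i/2+1$ lattice points. Hence such products have codimension $\mu=\operatorname{Area}(\Delta)-A_1-A_2$, the mixed area. Setting $g_i=A_i-n_i/2+1$ we have $g=g_1+g_2+\mu-1$. If $g_1,g_2\leq0$ this gives $\mu\geq2$. If, say, $g_1\geq1$, then $\Delta_1$ has an interior lattice point, and so has lattice width at least two in every direction. Since $\Delta_2$ contains a lattice segment, monotonicity of mixed area again gives $\mu\geq2$.
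\end{proof}

Over $B^\circ$ we regard $c\in\bZ^Z$ as the Cartier divisor $\sum c_\alpha p_\alpha$. Then $\sum\nu_\alpha(m)\alpha$ is the divisor of $z^m$. In this way $M$ embeds in the group $\bZ^Z_0$ of vectors with sum zero.

\begin{lemma}\label{lem:units}
If $c\in\bZ^Z$ is principal on the general curve $C$, then $c\in M$.
\end{lemma}

\begin{proof}
By the seesaw principle $c$ is the divisor of a rational function $u$ on the generic curve. View $u$ as a rational function on the family $\cC^\circ\subset B\times T_N$ of the curves $C^\circ$. No component of its divisor dominates $B$. The fibers of $\cC^\circ\to B$ are curves, and by Lemma \ref{lem:codim} they are integral in codimension one. So this divisor is pulled back from $B$, where every divisor is principal. After dividing by a rational function on $B$ we may assume that $u$ is a unit on $\cC^\circ$. Solving $P(z)=0$ for one interior coefficient shows that $\cC^\circ\cong(\bC^\times)^{n-1}\times T_N\times\bA^{g-1}$. Thus $u$ is a monomial in $\zeta$ times some $z^m$. As the $p_\alpha$ are generically distinct, $c_\alpha=\nu_\alpha(m)$.
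\end{proof}

\begin{definition}
We write $\cJ\to B^\circ$ for the relative Picard scheme of line bundles of degree $g-1$ on the curves $C$.
\end{definition}

This map is smooth with irreducible fibers of dimension $g$, and there is a universal line bundle because the family of curves has sections \cite[Ch.~8--9]{BLR}. In particular $\dim\cJ=\dim U$. Allowing all torsion free sheaves of rank one would only add a subset of codimension at least two \cite{AIK}.

\begin{lemma}\label{lem:J}
We have $\cO(\cJ)=\cO(B)$, and $\cJ$ has a nowhere vanishing volume form.
\end{lemma}

\begin{proof}
A regular function is constant on the general fiber, which is an abelian variety. It therefore comes from a rational function on $B$. This function is regular on $B^\circ$ by faithful flatness, and on $B$ by Lemma \ref{lem:codim}. The relative tangent bundle of $\cJ$ is pulled back from $B^\circ$, hence so is its canonical bundle, and $\Pic(B^\circ)=0$.
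\end{proof}

For a sheaf $L$ on $C$ and a region $r$ we abbreviate $L(d(r))$ to $L(r)$. By \eqref{eq:period}, multiplication by $z^{-m}$ identifies $L(r)$ with $L(r+m)$. If $L\in\cJ$ and $f$ is a face, then $\chi(L(f))=0$. We define
\[
\Theta_f=\{L\in\cJ: H^0(C,L(f))\neq0\},
\]
the zero scheme of the determinant of $R\Gamma(C,L(f))$. It depends only on the image of $f$ in $F$. It contains no fiber, since a general line bundle of degree $g-1$ on an integral curve has no sections. On the Jacobian of a smooth curve it is a translate of the theta divisor $\Theta$, which is reduced and irreducible. Hence $\Theta_f$ is a reduced prime divisor, and it dominates $B$.

\section{The Kasteleyn operator and the theta divisors}\label{sec:kasteleyn}

Let $V=\cJ\smallsetminus\bigcup_f\Theta_f$. In this section we compare $V$ with $U$. The guiding picture comes from \cite{STWZ,TWZ}. One should think of $R\Gamma(C,L(r))$ as the stalk on the region $r$ of the constructible sheaf mirror to $L$. Such a sheaf comes from a local system on $\Gamma$ when its stalks on the faces vanish, and this is the condition defining $V$.

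Let $L\in V$, so that $L(f)$ is acyclic for every face. Then
\[
E_w=H^1(C,L(w)),\qquad E_b=H^0(C,L(b))
\]
are lines. Suppose the edge $e=wb$ has the face $f$ on its left and $f'$ on its right. By \eqref{eq:crossing}, and because $p_\alpha\neq p_\beta$, there is an exact sequence
\[
0\to L(w)\to L(f)\oplus L(f')\to L(b)\to0,
\]
whose maps are the diagonal and the difference. Its connecting map is an isomorphism $E_b\to E_w$, and we write $\kappa_e$ for the inverse.

To compute $\kappa_e$, cover $C$ by two affine open sets and represent $\xi\in E_w$ by a \v{C}ech cocycle. For each face $f$ at $w$ there is a unique $0$-cochain $a_f(\xi)$ of $L(f)$ with coboundary $\xi$, and
\begin{equation}\label{eq:kappa}
\kappa_e(\xi)=a_f(\xi)-a_{f'}(\xi).
\end{equation}
The construction is $M$-equivariant and works in families. Setting $\wt(e)=\epsilon(e)\kappa_e$ thus defines a morphism $\psi:V\to U$, and the Kasteleyn operator of $\psi(L)$ is $K=\sum_e\kappa_e$.

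\begin{proposition}\label{prop:immersion}
Let $L\in V$ lie over $(P,\zeta)\in B^\circ$.
\begin{enumerate}
\item We have $\det K=P$ up to a unit of $\bC[M]$, and $\operatorname{cok}K\cong H^0(C^\circ,L)$.
\item The holonomy $X_\alpha$ of $\psi(L)$ along a zig-zag $\alpha$ is $\pm\zeta_\alpha^{\pm1}$, with signs independent of $L$.
\item The map $\psi$ is an open immersion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathrm{ev}:\bigoplus_bE_b\to H^0(C^\circ,L)$ be restriction of sections. It is a nonzero map of $\bC[M]$-modules. The sum of \eqref{eq:kappa} over the edges at $w$ telescopes, so $\mathrm{ev}\circ K=0$.

We claim $\mathrm{ev}$ is surjective. If not, there is a subsheaf $L'\subset L$ of colength one, equal to $L$ near infinity, with $E_b\subset H^0(L'(b))$ for all $b$. For every face we have $h^0(L'(f))=0$, hence $h^1(L'(f))=1$. For every black vertex we have $h^0(L'(b))=1$, hence $h^1(L'(b))=1$. By Serre duality $\Hom(L'(f),\omega_C)$ and $\Hom(L'(b),\omega_C)$ are lines in the space of rational maps $L'\dashrightarrow\omega_C$. When $b$ is a vertex of $f$ the second is contained in the first, so they are equal. The incidence graph of faces and black vertices of $\widetilde\Gamma$ is connected, so all these lines coincide. Comparing $f$ with $f+m$, we find that every $z^m$ is constant on $C$. This is absurd.

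It follows that $P$ divides $\det K$. By Proposition \ref{prop:known}(3) their Newton polygons have the same perimeter, so the quotient is a unit. Thus $\operatorname{cok}K$ is a module of generic rank one on the integral curve $C^\circ$. It has projective dimension one over $\bC[M]$, so it has no nonzero submodule of finite length. The surjection $\operatorname{cok}K\to H^0(C^\circ,L)$ is therefore an isomorphism.

(2) Choose a lift of $\alpha$. The regions along its positive side are alternately faces and black regions. No zig-zag with normal $\nu_\alpha$ crosses $\alpha$, so the corresponding sheaves $L(r)$ all coincide near $p_\alpha$. Let $\ell$ be their common fiber at $p_\alpha$. For a black region on the positive side, evaluation identifies $E_b$ with $\ell$. For a white region $w$ on the negative side, with $f$ the face opposite it, the sequence $0\to L(w)\to L(f)\to\ell\to0$ identifies $E_w$ with $\ell$, sending $\xi$ to the value of $a_f(\xi)$.

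Now let $e$ be an edge of the zig-zag. One term of \eqref{eq:kappa} belongs to a face on the negative side, and so vanishes in $\ell$. Hence $\kappa_e$ acts on $\ell$ by a sign depending only on $e$. The translation by $m_\alpha$ acts on $\ell$ by $z^{-m_\alpha}(p_\alpha)=-\zeta_\alpha$, and the claim follows.

(3) By (1) and (2), the point $\psi(L)$ determines $P$, $\zeta$, and the bundle $L|_{C^\circ}$ together with its lines of sections $E_b$. If $\alpha$ borders the region $b$, then $E_b$ generates $L(b)$ at $p_\alpha$, because $L(b)(-p_\alpha)$ is one of the acyclic bundles $L(f)$. So $\psi(L)$ determines $L$ at infinity as well. Thus $\psi$ is an injective morphism of smooth complex varieties of the same dimension. By Zariski's main theorem it is an open immersion.
\end{proof}

By (1) the map $\psi$ inverts the spectral transform, and from now on we use it to identify the function fields of $U$ and $\cJ$. The $\zeta_\alpha$ become the zig-zag holonomies, up to sign and inversion. The $H_m$ become the normalized interior coefficients of $\det K$, which are the Goncharov-Kenyon Hamiltonians. By Kasteleyn's theorem \cite{KOS},
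\begin{equation}\label{eq:ham}
H_m=\pm\sum_{\mathsf D}X_{\mathsf D-\mathsf D_0},
\end{equation}
where $\mathsf D$ runs over the perfect matchings contributing to $z^m$, and $\mathsf D_0$ is the unique one at the vertex $0$.

\begin{proposition}\label{prop:count}
The divisors $\Theta_f$, $f\in F$, are pairwise distinct, and $U\smallsetminus V$ has codimension at least two in $U$.
\end{proposition}

\begin{proof}
We count units on $V$. Let $k\leq|F|$ be the number of distinct $\Theta_f$, and let $\rho$ be the rank of the subgroup they generate in $\Pic(\cJ)$. By Lemma \ref{lem:J} the group $\cO(\cJ)^\times/\bC^\times$ has rank $n-1$. So $\cO(V)^\times/\bC^\times$ has rank $n-1+k-\rho$.

Consider the homomorphism
\[
\bZ^F\to\bZ\oplus\bZ_0^Z/M,\qquad(a_f)\mapsto\Big(\sum a_f,\ \sum a_f\,d(f)\Big).
\]
By \eqref{eq:crossing} its image contains $(0,\alpha-\beta)$ whenever $\alpha$ and $\beta$ cross. Zig-zags with nonproportional normals always cross, so the map is surjective. Its target has rank $n-2$.

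Suppose $\sum a_f\Theta_f$ is principal, and restrict it to the Jacobian of a smooth curve. Since $\Theta$ is a principal polarization, the theorem of the square shows that $\sum a_f=0$ and that $\sum a_f\,d(f)$ is principal on the curve. By Lemma \ref{lem:units}, $(a_f)$ lies in the kernel of our homomorphism. Hence $\rho\geq n-2$, and
\[
\operatorname{rank}\cO(V)^\times/\bC^\times\leq k+1\leq|F|+1=\operatorname{rank}\Lambda.
\]
But $\Lambda$ embeds in $\cO(V)^\times/\bC^\times$, so equality holds and $k=|F|$. Finally, the equation of a prime divisor of $U$ disjoint from $V$ would be a unit on $V$ independent of all characters of $U$. There is no room for such a unit.
\end{proof}

\section{Mutations and theta divisors}\label{sec:main}

We next determine how the edge weights degenerate along a theta divisor. The answer is the same for faces with any number of sides.

\begin{proposition}\label{prop:orders}
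Along $\Theta_f$ the function $1+X_f$ vanishes, and $X_\gamma$ has order $-\langle\gamma,e_f\rangle$.
\end{proposition}

\begin{proof}
Let $R$ be the local ring of $\cJ$ at the generic point of $\Theta_f$, with uniformizer $t$, and let $L$ be the universal bundle over $R$. By Proposition \ref{prop:count}, $L(f')$ is acyclic for every face $f'$ of $\widetilde\Gamma$ which is not a lift of $f$. Every edge, and so every vertex, touches such a face. It follows that $E_w$ and $E_b$ are free $R$-modules of rank one whose formation commutes with base change. If $e$ touches no lift of $f$, then $\kappa_e$ is an isomorphism over $R$.

Fix a lift of $f$, and denote it again by $f$. Since $\Theta_f$ is reduced, $H^0(L(f))=0$ and $H^1(L(f))\cong R/t$. Choose a generator $\eta$ of the latter. For each white vertex $w$ of $f$ the map $E_w\to H^1(L(f))$ is surjective, so we may choose a generator $\xi_w$ mapping to $\eta$.

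The cochain $a_f(\xi_w)$ is defined over the fraction field of $R$. It is not integral, but $t\,a_f(\xi_w)$ is, and has coboundary $t\xi_w$. Its reduction modulo $t$ is therefore a nonzero section $\sigma$ of $L(f)$ on the special fiber. This section does not depend on $w$: the cocycle $\xi_w-\xi_{w'}$ is a coboundary in $L(f)$, so $a_f(\xi_w)-a_f(\xi_{w'})$ is integral. By \eqref{eq:kappa}, for each edge $e=wb$ of $f$ we have
\[
t\,\kappa_e(\xi_w)\equiv\pm\sigma\pmod t,
\]
with the sign $+$ if $f$ is on the left of $e$ and $-$ otherwise.

Thus $\kappa_e$ has a simple pole on each edge of $f$, and the formula for the order of $X_\gamma$ follows from \eqref{eq:pairing}. If $f$ has $2k$ sides, it lies on the left of $k$ alternate edges and on the right of the others. So the holonomy of $\kappa$ around $f$ is $(-1)^k$ modulo $t$. Multiplying by the Kasteleyn sign $(-1)^{k+1}$ gives $X_f\equiv-1$.
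\end{proof}

\begin{theorem}\label{thm:main}
Let $s$ be any seed obtained from the seed of $\Gamma$ by mutations.
\begin{enumerate}
\item The divisors $D_i(s)$ are pairwise distinct, and the set of prime divisors of $\cJ$ is the disjoint union of $\{D_i(s)\}_{i\in F}$ and the set of prime divisors of $U_s$.
\item On a general fiber of $\cJ$, the divisor $D_i(s)$ is algebraically equivalent to $r_i\Theta$ for an integer $r_i\geq0$, and $\sum_ir_ie_i=0$.
\end{enumerate}
For the seed of $\Gamma$ itself, $D_f(s)=\Theta_f$. In particular $\cX$ and $\cJ$ are isomorphic in codimension one.
\end{theorem}

\begin{proof}
We begin with the seed of $\Gamma$. Write $\Omega=h\,\Omega_\cJ$, where $\Omega_\cJ$ is a volume form as in Lemma \ref{lem:J}. The function $h$ is a unit on $V$. It has no pole along any $\Theta_f$, by Proposition \ref{prop:orders} and the first part of Lemma \ref{lem:recognize}. So $h\in\cO(\cJ)=\cO(B)$. Since $\Theta_f$ dominates $B$, the function $h$ does not vanish along it either. Thus $\Omega$ is a nowhere vanishing form on $\cJ$. The second part of Lemma \ref{lem:recognize} now gives $\Theta_f=D_f(s)$. Statement (1) follows from Proposition \ref{prop:count}, and (2) holds with every $r_f=1$.

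Now suppose (1) and (2) hold for a seed $s$. We first claim that no two of its vectors $e_i$ are proportional. Mutation does not change their span, which has rank $|F|-1$, so they satisfy a unique relation up to scale. It therefore suffices to show that at least three of the $r_i$ are nonzero. The $X_\gamma$ generate the function field of the generic fiber of $\cJ$. By (1) their divisors on this fiber are supported on the $D_i(s)$ with $r_i>0$. If there were at most two of these, the principal divisors supported on them would form a group of rank at most one. The function field would then be generated over $\bC(B)$ by one element, which is impossible for an abelian variety of dimension $g\geq1$.

Let $s'=\mu_ks$, fix $i\neq k$, and put $c=\langle e_k,e_i\rangle$. Along $D_i(s)$ the function $X_k$ has order $-c$. If $c=0$, then $X_k$ is a character of $U_{\mu_is}$, and by the claim it is not constant on the divisor $X_i=-1$. So in all cases
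\begin{equation}\label{eq:ord}
\ord_{D_i(s)}(1+X_k)=-[c]_+.
\end{equation}
By \eqref{eq:mutation} the order of $X'_\gamma$ along $D_i(s)$ is therefore
\[
-\langle\gamma,e_i\rangle-[c]_+\langle\gamma,e_k\rangle=-\langle\gamma,e_i'\rangle.
\]
Moreover $X'_{e'_i}/X_i$ equals $(1+X_k^{-1})^{-c}$ if $c>0$, and $(1+X_k)^{-c}$ if $c\leq0$. In either case it restricts to $1$ on $D_i(s)$, so $1+X'_{e_i'}$ vanishes there. Lemma \ref{lem:recognize}, applied to $s'$ and $Y=\cJ$, gives $D_i(s')=D_i(s)$. The same lemma shows that $D_k(s')$ is the divisor $1+X_k=0$ of $U_s$. Thus passing from $s$ to $s'$ removes $D_k(s')$ from the torus, adds $D_k(s)$ to it, and changes nothing else. This proves (1) for $s'$.

By \eqref{eq:ord} the divisor of $1+X_k$ on $\cJ$ is
\[
D_k(s)+D_k(s')-\sum_{i\neq k}[\langle e_k,e_i\rangle]_+\,D_i(s).
\]
So on a general fiber $D_k(s')$ has class $r'_k\Theta$, where $r'_k=\sum_{i}[\langle e_k,e_i\rangle]_+r_i-r_k$. We have $r'_k\geq0$ because this class is effective. Finally $r'_ke'_k+\sum_{i\neq k}r_ie'_i=\sum_ir_ie_i=0$, which proves (2) for $s'$.
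\end{proof}

\begin{corollary}\label{cor:functions}
For $\varphi\in\cO(\Loc_1(\Gamma))$ the following are equivalent.
\begin{enumerate}
\item It is a Laurent polynomial in every chart of $\cX$.
\item For every face $f$ and every $j>0$, the component $\varphi_{f,j}$ is divisible by $(1+X_f)^j$.
\item It is a polynomial in the $H_m$ and the $X_\alpha^{\pm1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:divisible}, each of (1) and (2) says that $\varphi$ has no pole on $\cJ$. By Lemma \ref{lem:J}, so does (3).
\end{proof}

\begin{example}
Let $\Gamma$ be the quotient of the hexagonal lattice whose dual quiver is a $3$-cycle with tripled arrows. Then $g=1$ and $n=3$, and no square move is possible. The Hamiltonian is $\pm(a+b+c)$, where $a,b,c$ are monomials whose ratios $a/b$, $b/c$, $c/a$ are the face coordinates. For the face with coordinate $a/b$, the monomials $a,b,c$ have degrees $j=1,1,-2$, and indeed $1+a/b$ divides $a+b$. A general fiber of $U\to B$ is an elliptic curve with three punctures. The three mutations fill them in.
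\end{example}

\begin{corollary}\label{cor:torelli}
Let $\Gamma$ and $\Gamma'$ be consistent graphs of positive genus whose seeds are isomorphic after a sequence of mutations. Then there is an isomorphism $B\cong B'$ intertwining the two integrable systems, and general corresponding spectral curves are isomorphic.
\end{corollary}

\begin{proof}
The two cluster varieties agree, so $\cO(B)=\cO(B')$ by Corollary \ref{cor:functions}. General corresponding fibers of $\cJ$ and $\cJ'$ are birational abelian varieties, hence isomorphic. By Theorem \ref{thm:main} a theta divisor of the second has class $r\Theta$ on the first. Both have self-intersection $g!$, so $r=1$. Torelli's theorem now applies.
\end{proof}

\section{Deautonomization and quantization}\label{sec:deform}

We now use the main theorem of Goncharov and Kenyon \cite[Theorem 1.2]{GK}. It states that the $X_\alpha$ are Casimirs and the $H_m$ Poisson commute, and that the expressions \eqref{eq:ham} still commute when read in the quantum torus.

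Let $\cX_Q$ be the cluster variety of the seed with lattice $\bZ^F$, its standard basis, and the form pulled back from $\Lambda$. This is the usual cluster Poisson variety of the dual quiver. The monomials whose exponents lie in the kernel of the form are unchanged by mutation, and span the Casimirs.

\begin{theorem}\label{thm:deaut}
Every regular function on $\cX_Q$ is a linear combination of Casimir monomials.
\end{theorem}

\begin{proof}
Fix a face $o$, and let $q$ be the product of all the coordinates of $\cX_Q$, which is a Casimir. The $e_f$ with $f\neq o$ are independent in $\Lambda$. So we may identify the coordinates of $\cX_Q$ with the functions $X_f$, for $f\neq o$, and $qX_o$ in $\bC[\Lambda][q^{\pm1}]$.

If the theorem fails, then after subtracting Casimirs we find a nonzero Laurent polynomial $\varphi$ in these coordinates which contains no Casimir monomial and satisfies \eqref{eq:divisible} for every face. These properties survive division by $q-1$. So we may assume
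\[
\varphi=\varphi^0+(q-1)\varphi^1+\cdots,\qquad\varphi^0\neq0.
\]
By Corollary \ref{cor:functions}, $\varphi^0\in\cO(B)$. The function $\varphi^1$ is regular on $U$, and along $\Theta_f$ for $f\neq o$. For $j>0$ we can write $\varphi_{o,j}=(1+qX_o)^j\chi_j$. Differentiating at $q=1$ shows that $\varphi^1_{o,j}-jX_o\varphi^0_{o,j}/(1+X_o)$ is divisible by $(1+X_o)^j$. For $j<0$ the function $\varphi^0_{o,j}$ vanishes along $\Theta_o$. Since $\{\varphi^0,X_o\}=X_o\sum_jj\varphi^0_{o,j}$, we conclude that
\begin{equation}\label{eq:residue}
\varphi^1-\frac{\{\varphi^0,X_o\}}{1+X_o}\quad\text{is regular along }\Theta_o.
\end{equation}
The numerator is regular along $\Theta_o$, and the denominator is a local equation for it. So the only possible pole of $\varphi^1$ on $\cJ$ is a simple pole along $\Theta_o$. But $h^0(\cO(\Theta))=1$ on a Jacobian, so there is no such pole. By \eqref{eq:residue} the vector field $\{\varphi^0,-\}$ is tangent to $\Theta_o$.

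This vector field is regular on every cluster torus, hence on $\cJ$. It is tangent to the fibers, since $\cO(B)$ is Poisson commutative. On a general fiber it therefore generates translations preserving a theta divisor, and so vanishes. Thus $\varphi^0$ is a nonzero Casimir containing no Casimir monomial, a contradiction.
\end{proof}

The quantum torus of a seed is $\bC[v^{\pm1}][\Lambda]$ with the product $X_\gamma*X_{\gamma'}=v^{\langle\gamma,\gamma'\rangle}X_{\gamma+\gamma'}$. Quantum mutations \cite{FG} identify the skew fields of fractions of these algebras. The quantum form of \eqref{eq:divisible} says that an element $\varphi$ also lies in the quantum torus of $\mu_ks$ exactly when each $\varphi_{k,j}$ with $j>0$ is divisible, for the commutative product, by
\begin{equation}\label{eq:qdiv}
\prod_{i=1}^j(1+v^{j+1-2i}X_k).
\end{equation}
Let $\cU_v$ be the intersection of the quantum torus of $\Gamma$ with those of its $|F|$ mutations. It contains the algebra of regular functions on the quantization of $\cX$, which is the intersection over all seeds.

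\begin{theorem}\label{thm:quantum}
The quantum Hamiltonians and the $X_\alpha^{\pm1}$ generate a $(v-1)$-adically dense $\bC[v^{\pm1}]$-subalgebra of $\cU_v$. In particular $\cU_v$ is commutative.
\end{theorem}

\begin{proof}
Let $A$ be the algebra they generate. We first check that $A\subset\cU_v$. This is clear for the $X_\alpha^{\pm1}$. A perfect matching has coefficient $0$ or $1$ on each edge, so no two exponents in \eqref{eq:ham} differ by $le_f$ with $l\geq2$. Since $(1+X_f)^j$ divides $(H_m)_{f,j}$, it follows that $(H_m)_{f,j}=0$ for $j\geq2$. For $j=1$ the polynomial \eqref{eq:qdiv} is $1+X_f$. Hence $H_m\in\cU_v$.

If $\varphi\in\cU_v$, then by Corollary \ref{cor:functions} it agrees at $v=1$ with some $a\in A$. Since $v-1$ is coprime to \eqref{eq:qdiv}, the quotient $(\varphi-a)/(v-1)$ lies in $\cU_v$. Iterating, $\cU_v=A+(v-1)^l\,\cU_v$ for every $l$. As $A$ is commutative, any commutator in $\cU_v$ is divisible by all powers of $v-1$, and so is zero.
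\end{proof}

\end{document}
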